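\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\cf}[1]{\operatorname{cf}(#1)}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\conc}{{}^\frown}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title[On universal locally finite groups]{On universal locally finite groups when the continuum hypothesis fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
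\keywords{locally finite groups, universal models, universal classes, amalgamation, continuum hypothesis}

\begin{document}

\begin{abstract}
  We prove in ZFC that there is no universal locally finite group of cardinality $\aleph_1$. This answers a question of Shelah, who asked whether such a group can exist when the continuum hypothesis fails. More generally, there is none in any uncountable cardinal that is not a strong limit and has no measurable cardinal below it. The main step is a counting theorem which gives the bound $\lambda$ where a direct count gives $\lambda^{\aleph_0}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hall \cite{hall} constructed a countable locally finite group that contains a copy of every countable locally finite group. Call a locally finite group of cardinality $\lambda$ \emph{universal} if every locally finite group of cardinality $\lambda$ embeds into it.\footnote{In \cite{kw, ms}, the same word is used for the existentially closed locally finite groups.} The uncountable case is quite different from the countable one. Macintyre and Shelah \cite{ms} showed that the uniqueness of Hall's group has no uncountable analog, and Grossberg and Shelah \cite{gs} used the failure of amalgamation to prove:

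\begin{fact}\label{gs-fact}
  If $\lambda$ is infinite and $\lambda = \lambda^{\aleph_0}$, then there is no universal locally finite group of cardinality $\lambda$.
\end{fact}

They also showed that a universal group does exist in every strong limit cardinal of countable cofinality above a strongly compact cardinal. Our subject is the cardinals that are not strong limits. Under the generalized continuum hypothesis, Fact \ref{gs-fact} covers all of them. Shelah has asked what happens otherwise (\cite[Question 0.1(1)]{sh1098}, \cite[Problem 0.1(2)]{sh1175}; we use the numbering of the arXiv versions):

\begin{question}\label{shelah-q}
  Can there consistently be a universal locally finite group in a cardinal $\lambda < \lambda^{\aleph_0}$, for example in $\lambda = \aleph_1 < 2^{\aleph_0}$?
\end{question}

For several other classes the answer is positive. A universal linear order of cardinality $\aleph_1$ is consistent with $\aleph_1 < 2^{\aleph_0}$ \cite{sh100}, and so is a universal graph \cite{sh175a, mekler}. In larger cardinals one can often rule out universal models by club guessing, a method due to Kojman and Shelah \cite{ks}. For groups it gives \cite[2.17]{sh1029}:

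\begin{fact}\label{olive-fact}
  If $\theta$ and $\lambda$ are regular and $\theta^+ < \lambda < 2^\theta$, then no group of cardinality $\lambda$ contains a copy of every locally finite group of cardinality $\lambda$.
\end{fact}

This method does not reach $\aleph_1$. In \cite{sh1175}, Shelah also lists two singular cases as unresolved: the singular cardinals below $2^{\aleph_0}$, and the singular cardinals between $\theta$ and $2^\theta$, where $\theta$ is a strong limit of countable cofinality.

We obtain the following results, all in ZFC.

\begin{enumerate}
\item There is no universal locally finite group of cardinality $\aleph_1$ (Corollary \ref{aleph1-cor}). In fact, if $\aleph_0 < \lambda < 2^{\aleph_0}$, then no group of cardinality $\lambda$, locally finite or not, contains a copy of every locally finite group of cardinality $\lambda$ (Corollary \ref{continuum-cor}).
\item Below the first measurable cardinal, Question \ref{shelah-q} has a negative answer for every cardinal that is not a strong limit (Corollary \ref{main-cor}). This follows from: \\

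  \textbf{Theorem \ref{main-thm}.} Let $\theta$ be an infinite cardinal with no measurable cardinal below it. If $\theta < \lambda < 2^\theta$, then there is no universal locally finite group of cardinality $\lambda$. \\

  Here $\lambda$ may be singular or equal to $\theta^+$. Thus the first singular case above is settled in full, and the second is settled below the first measurable cardinal. We do not know whether the restriction on measurable cardinals can be removed.
\end{enumerate}

The strategy has a parallel in Vasey's work on categoricity in successive cardinals \cite{vasey}. That paper treats universal classes (of which the locally finite groups are an example) without amalgamation, and it replaces hypotheses on cardinal arithmetic by local arguments along a filtration. A local character lemma attaches each type to one small piece of the filtration, and a uniqueness lemma recovers the type from its restriction to the next piece. This bounds the number of types over a model of cardinality $\mu$ by $\mu$, although $\mu < \mu^{\aleph_0}$.

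We use no theorem from \cite{vasey}, but we carry out two analogous steps for countable sequences in place of types. Given a sequence $\bar{h}$ of involutions in a locally finite group $H$, we extend $H$ so that, under any embedding of the extension into a filtered group $U$, the image of $\bar{h}$ is determined by one piece of the filtration and one finite tuple from $U$. There are then only $|U|$ possible images (Theorem \ref{counting-thm}). Vasey gets the required homogeneity from categoricity. We get it from a large finitary symmetric group placed inside the extension. Reading an invariant off an element over a piece of a filtration also goes back to \cite{ks}, where one finds a first-order theory with countably many types that has no universal model in $\aleph_1$ unless the continuum hypothesis holds.

The first result follows at once from this count. For the second we need many locally finite groups that pairwise fail to amalgamate over a countable set, and these are built in Section \ref{incompatible-sec}. A reader interested only in $\aleph_1$ can stop after Section \ref{count-sec}. The prerequisites are elementary group theory and, in Section \ref{incompatible-sec}, ultrapowers.

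\section{Preliminaries}

\subsection{Locally finite groups}

A group, monoid, or ring is \emph{locally finite} if its finitely generated substructures are finite. We write $x^y$ for $y^{-1} x y$. An \emph{involution} is an element $x$ with $x^2 = 1$; \emph{we allow $x = 1$}. Permutations act on the right.

\begin{fact}\label{lf-fact} \
  \begin{enumerate}
  \item An extension of a locally finite group by a locally finite group is locally finite.
  \item A finitely generated subgroup of a product of groups of bounded finite order is finite. In particular, a finitely generated permutation group whose orbits have bounded finite size is finite.
  \end{enumerate}
\end{fact}

The first part is Schmidt's theorem, see \cite[Chapter 1]{kw}. The second holds because a finitely generated group has only finitely many normal subgroups of each finite index.

\begin{defin}
  A \emph{marked group} is a pair $(H, \bar{h})$, where $H$ is a locally finite group and $\bar{h} = \seq{h_n : n < \omega}$ is a sequence of involutions of $H$, called the \emph{marks}. Marked groups $(H, \bar{h})$ and $(H', \bar{h}')$ are \emph{compatible} if there are a locally finite group $U$ and embeddings $f: H \to U$, $f' : H' \to U$ such that $f (h_n) = f' (h_n')$ for all $n$.
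\end{defin}

\subsection{From monoids to groups}

Some of our constructions are easier to carry out in monoids. Let $M$ be a locally finite monoid. The monoid algebra $\Ft[M]$ is a locally finite ring, so
$$\Gamma (M) := \GL_3 (\Ft[M])$$
is a locally finite group, of cardinality at most $|M| + \aleph_0$. For $i \neq j$, let $E_{ij} (r)$ be the elementary matrix with entry $r$ in position $(i,j)$.

A \emph{subgroup of $M$} is a subsemigroup that is a group. Its identity $e$ may differ from the identity $1$ of $M$. For $u$ in such a subgroup, put
$$\hat{u} := u + e + 1, \qquad \iota (u) := \operatorname{diag} (\hat{u}, \hat{u}, 1).$$
Then $\iota$ embeds that subgroup into $\Gamma (M)$. We will use the following standard identities, valid in characteristic two:
\begin{gather}
  E_{23}(r')^{E_{12} (r)} = E_{23} (r') E_{13} (r r'), \label{comm-eq} \\
  E_{12} (r) E_{21} (r) E_{12} (r) \pi_{12} = \operatorname{diag} (r, r, 1) \quad \text{if } r^2 = 1. \label{diag-eq}
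\end{gather}
Here $\pi_{12}$ is the permutation matrix exchanging the first two coordinates.

\begin{lem}\label{matrix-lem}
  Let $K$ be a subgroup of $\Gamma (M)$ containing $\GL_3 (\Ft)$, and let $R_K := \{r \mid E_{12} (r) \in K\}$. Let $u$ belong to a subgroup of $M$ with identity $e$.
  \begin{enumerate}
  \item $R_K$ is a subring of $\Ft[M]$ containing $1$.
  \item If $u \in R_K$ and $u^2 = e$, then $\iota (u) \in K$.
  \item If $\iota (u) \in K$ and $e \in R_K$, then $u \in R_K$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Since $K$ contains the permutation matrices, $r \in R_K$ if and only if $E_{ij} (r) \in K$, for any $i \neq j$. Clearly $R_K$ contains $1$ and is closed under sums. It is closed under products by (\ref{comm-eq}). In (2), we have $\hat{u} \in R_K$ and $\hat{u}^2 = 1$, so (\ref{diag-eq}) applies. In (3), $E_{13} (\hat{u}) = \iota (u) E_{13} (1) \iota (u)^{-1}$ is in $K$.
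\end{proof}

\subsection{Countable chains of subgroups}

The next lemma is needed only for cardinals of countable cofinality. It is a special case of Shelah's results on indecomposable groups \cite{sh1181, sh1175}, which also rely on strong colorings. We include a short proof from a theorem of Todor\v{c}evi\'{c} \cite{todorcevic}.

\begin{fact}\label{coloring-fact}
  There is a function $[\omega_1]^2 \to \omega$ that takes every value on $[Z]^2$ for every uncountable $Z \subseteq \omega_1$.
\end{fact}

\begin{lem}\label{hull-lem}
  Let $(G, \bar{x})$ be a marked group. There is a locally finite $G' \supseteq G$ of cardinality at most $|G| + \aleph_1$ such that, whenever $G'$ is the union of an increasing chain of subgroups $\seq{K_i : i < \omega}$, some $K_i$ contains all the $x_n$.
\end{lem}
\begin{proof}
  Let $c$ be as in Fact \ref{coloring-fact} and let $I := \omega_1 \cup \{\infty\}$. For $j, k \in I$, put $p_{jk} := x_{c (j,k)}$ if $j < k < \omega_1$, and $p_{jk} := 1$ otherwise. Let $M$ be the Rees matrix semigroup $I \times G \times I$, with product
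  $$(i, g, j) (k, g', \ell) = (i, g p_{jk} g', \ell),$$
  and with an identity adjoined. Finitely many triples lie in a subsemigroup $I_0 \times G_0 \times I_0$ with $I_0$ and $G_0$ finite, so $M$ is locally finite. Let $G' := \Gamma (M)$ and identify $g \in G$ with $\iota ((\infty, g, \infty))$.

  Given the chain, some $K = K_i$ contains $\GL_3 (\Ft)$ and has both $(\infty, 1, j)$ and $(j, 1, \infty)$ in $R_K$ for uncountably many $j$. Since $(\infty, 1, j)(k, 1, \infty) = (\infty, p_{jk}, \infty)$, we get $(\infty, x_n, \infty) \in R_K$ for every $n$. Now use Lemma \ref{matrix-lem}(2).
\end{proof}

\section{Local character and counting sequences}\label{count-sec}

Throughout this section, $\lambda$ is an uncountable cardinal. We want a finite tuple to determine an infinite sequence. In a locally finite group the tuple cannot generate the sequence, so we describe the $n$th term by a finite system of equations with auxiliary unknowns.

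\begin{defin}\label{path-def}
  Let $U$ be a group and let $b = (s, t, z_0, z_1, d, a) \in U^6$. For $k < \omega$, write $z_k$ for $z_{k \bmod 2}$. An \emph{$n$-path for $b$} is a sequence $\seq{c_k, u_k, v_k : k \le n}$ of elements of $U$ such that, for all $j, k \le n$:
  \begin{enumerate}
  \item[(P1)] $c_k$, $u_k$, and $v_k$ commute with $s$.
  \item[(P2)] $u_k$ and $v_k$ commute with $t$, and with $c_j$ if $j \neq k$.
  \item[(P3)] $c_j$ commutes with $c_k$, with $c_k^t$, and with $d$.
  \item[(P4)] If $k < n$, then $z_k$ commutes with $(c_k c_{k + 1})^t$, and
    $$u_k^{z_k} = u_{k + 1}^{c_{k + 1}}, \qquad v_k^{z_k} = v_{k + 1}^{c_{k + 1}}.$$
  \item[(P5)] $u_0 = a$ and $v_n = u_n^d$.
  \end{enumerate}
  The \emph{value} of the path is $v_0$.
\end{defin}

Informally, a path carries $a$ forward $n$ steps, conjugates it by $d$, and carries the result back. Two $n$-paths for the same tuple may have different values. We show that this cannot happen if they remain paths for enough choices of $s$.

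Let $\Sigma$ be the group of permutations of $\lambda$ with finite support. Let $t$ be the transposition $(0 \ 1)$, and for $2 \le \alpha < \lambda$ let $s_\alpha := (1 \ \alpha)$.

\begin{defin}
  A \emph{$\lambda$-system} in a group $U$ consists of an embedding of $\Sigma$ into $U$, which we treat as an inclusion, and elements $z_0, z_1, d, a \in U$ such that $z_0$ and $z_1$ commute with every $s_\alpha$, and $d$ commutes with all of $\Sigma$. We then write $b_\alpha := (s_\alpha, t, z_0, z_1, d, a)$.
\end{defin}

\begin{lem}[Uniqueness]\label{uq-lem}
  Fix a $\lambda$-system in a group $U$, a natural number $n$, and an infinite $J \subseteq \lambda \setminus \{0, 1\}$. All sequences that are $n$-paths for $b_\alpha$ for every $\alpha \in J$ have the same value.
\end{lem}
\begin{proof}
  Let $\Sigma_J$ be the group generated by $t$ and the $s_\alpha$ with $\alpha \in J$. It is the finitary symmetric group on $J \cup \{0, 1\}$, and these $s_\alpha$ generate the stabilizer of $0$ in it. Suppose that $y \in U$ commutes with $s_\alpha$ for all $\alpha \in J$. Then for $\pi \in \Sigma_J$, the conjugate $y^\pi$ depends only on $\beta = 0 \pi$. Denote it by $y (\beta)$. The map $y \mapsto y (\beta)$ is a homomorphism, and it fixes $y$ if $y$ commutes with $t$. Since $\Sigma_J$ is $2$-transitive, for two such elements $x, y$ we have:
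  \begin{equation}\label{two-eq}
    \text{if $x$ commutes with $y^t$, then $x (\beta)$ commutes with $y (\gamma)$ whenever $\beta \neq \gamma$.}
  \end{equation}

  Fix distinct $\beta_0, \ldots, \beta_{n - 1} \in J$. For $k \le n$, let $w_k := z_0 (\beta_0) z_1 (\beta_1) \cdots z_{k - 1} (\beta_{k - 1})$. These elements do not depend on any path.

  Let $\seq{c_k, u_k, v_k : k \le n}$ be an $n$-path for every $b_\alpha$ with $\alpha \in J$. By (P3) and (\ref{two-eq}), all the elements $c_j (\beta)$ commute with one another and with $d$. By (P2), $c_j (\beta)$ commutes with $u_k$ and $v_k$ when $j \neq k$. Put $C_{j, k} := \prod_{i < k} c_j (\beta_i)$. We show by induction on $k \le n$ that
  $$u_0^{w_k} = u_k^{C_{k, k}}.$$
  This is trivial for $k = 0$. Assume it for some $k < n$, and let
  $$D := C_{k, k} C_{k + 1, k} = \prod_{i < k} (c_k c_{k + 1}) (\beta_i).$$
  As $C_{k + 1, k}$ commutes with $u_k$, we have $u_0^{w_k} = u_k^D$. By (P4) and (\ref{two-eq}), $D$ commutes with $z_k (\beta_k)$. Therefore
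  $$u_0^{w_{k + 1}} = u_k^{z_k (\beta_k) D} = u_{k + 1}^{c_{k + 1} (\beta_k) D} = u_{k + 1}^{C_{k + 1, k + 1}}.$$
  The second equality comes from (P4), and the third holds because $C_{k, k}$ commutes with $u_{k + 1}$. This completes the induction.

  In the same way, $v_0^{w_n} = v_n^{C_{n, n}}$. By (P5),
  $$a^{w_n d} = u_n^{C_{n, n} d} = u_n^{d C_{n, n}} = v_n^{C_{n, n}} = v_0^{w_n}.$$
  So $v_0 = a^{w_n d w_n^{-1}}$, which does not depend on the path.
\end{proof}

Inside a small subset of $U$, one well-chosen $s_\alpha$ does the work of infinitely many.

\begin{lem}[Local character]\label{lc-lem}
  Fix a $\lambda$-system in a group $U$, and let $W \subseteq U$ have cardinality less than $\lambda$. There is an $\alpha$ such that, for each $n < \omega$, all $n$-paths for $b_\alpha$ with entries in $W$ have the same value.
\end{lem}
\begin{proof}
  For a finite $X \subseteq W$, let $J (X)$ be the set of $\beta \in \lambda \setminus \{0, 1\}$ such that $s_\beta$ commutes with every member of $X$. The union of those sets $J (X)$ that are finite has cardinality at most $|W| + \aleph_0 < \lambda$. Pick $\alpha \in \lambda \setminus \{0, 1\}$ outside this union.

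  Given two $n$-paths for $b_\alpha$ with entries in $W$, let $X$ be the set of their entries. By (P1), $\alpha \in J (X)$, so $J (X)$ is infinite. Conditions (P2)--(P5) do not mention $s$, so both sequences are $n$-paths for $b_\beta$ for every $\beta \in J (X)$. Apply Lemma \ref{uq-lem}.
\end{proof}

Next we produce paths with prescribed values inside a locally finite group.

\begin{lem}[Existence]\label{ex-lem}
  Let $K$ be a locally finite group with $|K| \le \lambda$. Let $a \in K$ be an involution and let $\seq{e_n : n < \omega}$ be pairwise commuting involutions of $K$. There is a locally finite $G \supseteq K$ of cardinality $\lambda$ with a $\lambda$-system such that, for each $n$, some sequence of involutions is an $n$-path with value $a^{e_n}$ for every $b_\alpha$.
\end{lem}
\begin{proof}
  Let $\Omega$ be the set of pairs $(k, S)$ with $k < \omega$ and $S$ a finite subset of $\lambda$. We call $k$ the \emph{level} of $(k, S)$. Let $P$ be the group generated by the following permutations of $\Omega$:
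  \begin{itemize}
  \item Each $\pi \in \Sigma$, acting by $(k, S) \mapsto (k, S \pi)$.
  \item For $k < \omega$, the involution $c_k$ that sends $(k, S)$ to $(k, S \mathbin{\triangle} \{0\})$ and fixes the points of all other levels.
  \item For $\varepsilon < 2$, the involution $z_\varepsilon$ that exchanges $(k, S)$ and $(k + 1, S \cup \{0\})$ whenever $k \equiv \varepsilon \pmod 2$ and $0 \notin S$, and fixes all other points.
  \end{itemize}

  \underline{Claim}: $P$ is locally finite.

  \underline{Proof of Claim}: Fix $m < \omega$ and a finite $F \subseteq \lambda$ with $0 \in F$. Consider the group generated by $z_0, z_1, c_0, \ldots, c_m$ and the permutations of $F$. It preserves both
  $$S \setminus F \qquad \text{and} \qquad \max (k - |S \cap F|, m).$$
  Indeed, $z_0$, $z_1$, and the permutations of $F$ preserve $k - |S \cap F|$, while $c_0, \ldots, c_m$ move only points of level at most $m$, where the maximum equals $m$. Hence every orbit has at most $(m + |F| + 1) 2^{|F|}$ points, and Fact \ref{lf-fact}(2) applies. $\dagger_{\text{Claim}}$

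  Let $E$ be the elementary abelian group generated by the $e_n$. Let $B$ be the group of functions $\Omega \to K$ whose value lies in $E$ at all but finitely many points. The finitely supported functions form a locally finite normal subgroup $B_0$ of $B$, and $B / B_0$ is elementary abelian. By Fact \ref{lf-fact}(1), $B \rtimes P$ is locally finite, where $P$ permutes the coordinates.

  For $x \in K$, let $x[k, S] \in B_0$ have value $x$ at $(k, S)$ and value $1$ elsewhere. Conjugation by $\pi \in P$ moves this value to the point $(k, S) \pi$. Identify $x$ with $x[0, \emptyset]$. Define $d \in B$ by $d (k, S) := e_k$, and let $G$ be generated by $B_0$, $P$, and $d$. Then $|G| = \lambda$. Each $s_\alpha$ fixes $0$, so it commutes with $z_0$ and $z_1$. The element $d$ commutes with $\Sigma$ and with every $c_k$, since these preserve levels. Thus we have a $\lambda$-system.

  Fix $n$. For $k \le n$, let $c_k$ be as above and put
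  $$u_k := a[k, \emptyset], \qquad v_k := a^{e_n}[k, \emptyset].$$
  The points $(k, \emptyset)$ are fixed by $\Sigma$, and $c_k^t$ acts on level $k$ by $S \mapsto S \mathbin{\triangle} \{1\}$. Conditions (P1), (P2), (P3), and (P5) follow directly. For (P4), note that $z_k$ preserves the union of levels $k$ and $k + 1$, and there it commutes with $S \mapsto S \mathbin{\triangle} \{1\}$. So it commutes with $(c_k c_{k + 1})^t$. Finally, $u_k^{z_k} = a[k + 1, \{0\}] = u_{k + 1}^{c_{k + 1}}$, and likewise for $v_k$.
\end{proof}

The three lemmas give the counting theorem. Note that $U$ need not be locally finite in it.

\begin{thm}\label{counting-thm}
  Let $\lambda$ be an uncountable cardinal. To each marked group $(H, \bar{h})$ with $|H| \le \lambda$ one can assign a locally finite group $G (H, \bar{h}) \supseteq H$ of cardinality $\lambda$ so that the following holds. For every group $U$ of cardinality $\lambda$, there are at most $\lambda$ sequences of the form $\seq{f (h_n) : n < \omega}$, where $(H, \bar{h})$ ranges over all such marked groups and $f$ over all embeddings of $G (H, \bar{h})$ into $U$.
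\end{thm}
\begin{proof}
  Let $K := \Gamma (H)$, and identify $h \in H$ with $\iota (h) = \operatorname{diag} (h, h, 1)$. Let $a := E_{23} (1)$ and $e_n := E_{12} (h_n)$. Let $\bar{\gamma}$ list the finite group $\GL_3 (\Ft)$. By (\ref{comm-eq}), $E_{13} (h_n) = a \cdot a^{e_n}$. So by (\ref{diag-eq}) there is a group word $\rho$, independent of $(H, \bar{h})$ and of $n$, such that
  \begin{equation}\label{word-eq}
    h_n = \rho (a^{e_n}, \bar{\gamma}).
  \end{equation}
  Apply Lemma \ref{ex-lem} to get a group $G \supseteq K$, a $\lambda$-system, and a path for each $n$. Let $X$ be the countable set of all entries of these paths. Let $G (H, \bar{h})$ be obtained by applying Lemma \ref{hull-lem} to $G$ and an enumeration of $X$.

  Now write $U$ as the union of an increasing chain $\seq{W_i : i < \cf{\lambda}}$ of subgroups of cardinality less than $\lambda$. Let $f: G (H, \bar{h}) \to U$ be an embedding. There is an $i$ such that $f[X] \subseteq W_i$. This is clear if $\cf{\lambda} > \aleph_0$, and follows from Lemma \ref{hull-lem} otherwise. The image of the $\lambda$-system is a $\lambda$-system in $U$. Take $\alpha$ as in Lemma \ref{lc-lem} for $W_i$, and let $b := f (b_\alpha)$.

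  For each $n$, the element $f (a^{e_n})$ is then the common value of all $n$-paths for $b$ with entries in $W_i$. By (\ref{word-eq}), the sequence $\seq{f (h_n) : n < \omega}$ is determined by the triple $(i, b, f (\bar{\gamma}))$. There are only $\lambda$ such triples.
\end{proof}

\begin{cor}\label{continuum-cor}
  Assume $\aleph_0 < \lambda < 2^{\aleph_0}$. There are locally finite groups $\seq{G_\eta : \eta \in 2^\omega}$ of cardinality $\lambda$ such that any group of cardinality $\lambda$ contains a copy of $G_\eta$ for at most $\lambda$ many $\eta$.
\end{cor}
\begin{proof}
  View $\eta$ as a sequence in the group $\mathbb{Z} / 2\mathbb{Z}$, and let $G_\eta := G (\mathbb{Z} / 2\mathbb{Z}, \eta)$. The image of this sequence under an embedding determines $\eta$, since its $n$th term is the identity exactly when $\eta (n) = 0$. Apply Theorem \ref{counting-thm}.
\end{proof}

\begin{cor}\label{aleph1-cor}
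  There is no universal locally finite group of cardinality $\aleph_1$.
\end{cor}
\begin{proof}
  Use Corollary \ref{continuum-cor} if $\aleph_1 < 2^{\aleph_0}$, and Fact \ref{gs-fact} if $\aleph_1 = 2^{\aleph_0}$.
\end{proof}

\begin{remark}
  The continuum hypothesis is equivalent to the existence of a group of cardinality $\aleph_1$ containing a copy of every locally finite group of cardinality $\aleph_1$. One direction is Corollary \ref{continuum-cor}. For the other, take a nonprincipal ultrapower of Hall's group over $\omega$. It is $\aleph_1$-saturated, has cardinality $2^{\aleph_0}$, and contains every finite group.
\end{remark}

\section{Many incompatible marked groups}\label{incompatible-sec}

To use Theorem \ref{counting-thm} above the continuum, we need more than $2^{\aleph_0}$ pairwise incompatible marked groups. We code structures into locally finite groups in such a way that any amalgam of two different codes would contain an infinite finitely generated subgroup.

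\subsection{Programs}

We first build groups in which a finite set of generators releases further elements in stages. Each stage starts only when a designated element of the previous stage has been produced. Fix a locally finite group $L$, a nonempty countable set $I$, and elements $\zeta_\tau \in L \setminus \{1\}$ for $\tau \in I$.

\begin{defin}
  A \emph{program} is a pair $P = (\sigma, \seq{\Lambda_n : n < \omega})$, where $\sigma \in I^\omega$ and each $\Lambda_n$ is a finite set of involutions of $L$. We call $\sigma$ the \emph{branch} of $P$. A set $\cP$ of programs is \emph{safe} if, for any finitely many programs in $\cP$ with the same branch $\sigma$, there are infinitely many $n$ such that $\zeta_{\sigma (n)}$ is not in the subgroup generated by the union of their sets $\Lambda_n$.
\end{defin}

The recursion in the next proof is modeled on the directed automorphisms of rooted trees, as in \cite{grigorchuk}.

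\begin{lem}\label{program-lem}
  Let $\cP$ be a safe set of programs. There are a locally finite group $H$ of cardinality at most $|L| + |\cP| + \aleph_0$, embeddings $\iota_\nu : L \to H$ for $\nu \in I^{<\omega}$, and finite sets $F_P \subseteq H$ for $P \in \cP$, such that:
  \begin{enumerate}
  \item The images of distinct $\iota_\nu$ intersect trivially.
  \item For every $P = (\sigma, \seq{\Lambda_n : n < \omega})$ in $\cP$ and every $n$, the set $\iota_{\sigma \rest n}[\Lambda_n]$ is contained in the subgroup generated by $F_P \cup \{\iota_{\sigma \rest k} (\zeta_{\sigma (k)}) \mid k < n\}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $L' := L \times \mathbb{Q} / \mathbb{Z}$, written multiplicatively. We work in the monoid of all partial maps from $(L' \times I)^\omega$ to itself. In this proof, maps are composed from right to left. Identify $u \in L'$ with the total map $(v, \tau) \conc w \mapsto (uv, \tau) \conc w$. For $\tau \in I$ and a partial map $m$, let $\tau \ast m$ be the partial map
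  $$(1, \tau) \conc w \mapsto (1, \tau) \conc m (w),$$
  undefined elsewhere. For $\nu = (\tau_0, \ldots, \tau_{n - 1})$, let $\nu \ast m := \tau_0 \ast (\cdots \ast (\tau_{n - 1} \ast m))$. The map $m \mapsto \nu \ast m$ is injective and preserves products. In particular, $\nu \ast L'$ is a group with identity $\nu \ast 1$.

  Fix $P = (\sigma, \seq{\Lambda_n : n < \omega})$ in $\cP$. Let $N_n := |\Lambda_n| + 3$, and pick $q_n \in \mathbb{Q} / \mathbb{Z}$ of order $N_{n + 1}$. The \emph{$n$th list} of $P$ is the sequence $\seq{m_{n, i} : i < N_n}$ consisting of the members of $\Lambda_n$, followed by $q_n$, $\sigma (n) \ast 1$, and a partial map $T_n$. The latter is given by
  $$T_n \big( (\zeta_{\sigma (n)} q_n^i, \sigma (n)) \conc w \big) := (1, \sigma (n)) \conc m_{n + 1, i} (w) \qquad (i < N_{n + 1}),$$
  and is undefined on sequences that begin in any other way. For the last $i$, the right side refers to $T_{n + 1}$. We read the definition as a recursion, with $T_n$ undefined wherever the recursion does not terminate. Then
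  \begin{equation}\label{step-eq}
    T_n \cdot \zeta_{\sigma (n)} q_n^i \cdot (\sigma (n) \ast 1) = \sigma (n) \ast m_{n + 1, i}.
  \end{equation}
  Let $M$ be the monoid generated by all $\nu \ast u$, for $\nu \in I^{<\omega}$ and $u \in L'$, together with the maps $T_0$ of all programs in $\cP$.

  \underline{Claim}: $M$ is locally finite.

  \underline{Proof of Claim}: Fix finite sets $\cP_0 \subseteq \cP$ and $V \subseteq I^{<\omega} \times L'$. For $\nu \in I^{<\omega}$ of length $n$, let $X_\nu$ be the finite set consisting of:
  \begin{itemize}
  \item the maps $\nu' \ast u$ such that $(\nu \conc \nu', u) \in V$;
  \item the entries of the $n$th list of each program in $\cP_0$ whose branch extends $\nu$.
  \end{itemize}
  Let $M_\nu$ be the monoid generated by $X_\nu$. It suffices to show that $M_\emptyset$ is finite.

  Let $B_\nu$ be the finite group generated by $X_\nu \cap L'$. Call the other members of $X_\nu$ \emph{gates}. Each gate $g$ has a \emph{direction} $\tau \in I$, a finite set of \emph{keys} in $L'$, and for each key $v$ a map $g_v \in X_{\nu \conc \tau} \cup \{1\}$, such that
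  $$g ((v, \tau) \conc w) = (1, \tau) \conc g_v (w)$$
  and $g$ is undefined elsewhere. The keys of $T_n$ are the elements $\zeta_{\sigma (n)} q_n^i$. Every other gate has the single key $1$.

  Let $g, g'$ be gates with directions $\tau, \tau'$, and let $v \in B_\nu$. If $\tau = \tau'$ and $v$ is a key of $g$, then $g v g' = (\tau \ast g_v) g'$. Otherwise $g v g'$ is the empty map. Hence every element of $M_\nu$ is the empty map, or lies in $B_\nu$, or has the form
  \begin{equation}\label{form-eq}
    v' \cdot (\tau \ast m) \cdot g' \cdot v''.
  \end{equation}
  Here $v', v'' \in B_\nu$, $g'$ is a gate with direction $\tau$, and $m$ is a possibly empty product of maps $g_v$, each with $g$ a gate of direction $\tau$ and $v$ a key of $g$ that lies in $B_\nu$. In particular $m \in M_{\nu \conc \tau}$. As there are finitely many gates, if $M_\nu$ is infinite then so is some $M_{\nu \conc \tau}$.

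  Suppose that $M_\emptyset$ is infinite. Then there is $\sigma \in I^\omega$ such that $M_{\sigma \rest n}$ is infinite for all $n$. For all large $n$, the set $X_{\sigma \rest n}$ consists only of list entries of programs whose branch is exactly $\sigma$. Since $\cP$ is safe, we can choose such an $n$ for which $\zeta_{\sigma (n)}$ is not in the subgroup generated by the sets $\Lambda_n$ of these programs. Projecting to $L$, we see that no key of any of their maps $T_n$ lies in $B_{\sigma \rest n}$. The only remaining gate is $\sigma (n) \ast 1$. So $m = 1$ in (\ref{form-eq}), and $M_{\sigma \rest n}$ is finite, a contradiction. $\dagger_{\text{Claim}}$

  Let $H := \Gamma (M)$ and $\iota_\nu (u) := \iota (\nu \ast u)$. If $u \neq 1$, the upper left entry of $\iota_\nu (u) - 1$ is the sum of the distinct elements $\nu \ast u$ and $\nu \ast 1$ of $M$. Their common domain determines $\nu$, which gives (1).

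  Let $F_P$ consist of $\GL_3 (\Ft)$ and the matrices $E_{12} (m_{0, i})$, $i < N_0$. Let $K$ be the subgroup described in (2). We show by induction on $k \le n$ that $(\sigma \rest k) \ast m_{k, i} \in R_K$ for all $i < N_k$. For $k = 0$ this holds by the choice of $F_P$. Assume it for some $k < n$. Then $R_K$ contains $(\sigma \rest k) \ast 1$, which is a power of $(\sigma \rest k) \ast q_k$. By Lemma \ref{matrix-lem}(3), it contains $(\sigma \rest k) \ast \zeta_{\sigma (k)}$. Applying $m \mapsto (\sigma \rest k) \ast m$ to (\ref{step-eq}), with $k$ in place of $n$, completes the induction. In particular $(\sigma \rest n) \ast \Lambda_n \subseteq R_K$, and (2) follows from Lemma \ref{matrix-lem}(2).
\end{proof}

\subsection{Coding structures}

Fix an uncountable cardinal $\chi$. Let $A$ be the collection of sets whose transitive closure has cardinality less than $\chi$, so $|A| = 2^{<\chi}$. Let $Y$ be the set of functions $A \to \omega$ that are definable with parameters in $(A, \in)$. For the rest of this section, a \emph{structure} means $(A, \in, Z)$, where the unary predicate $Z$ is a set of bounded subsets of $\chi$. We attach a marked group to each structure.

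The group $L$ will be the same for all structures. For a prime $p$, let $D_p$ be the dihedral group of order $2p$, generated by involutions $g_p, h_p$ whose product has order $p$. Call a triple $(X, X', p)$ \emph{admissible} if $X \subseteq A \times 2^\omega$ and $X' \subseteq Y \times 2^\omega$ are finite, $p$ is prime, and
$$\eta (a) \ge p \quad \text{whenever } (a, r) \in X \text{ and } (\eta, r') \in X'.$$
Form the product that has one factor $D_p$ for each admissible triple. In it, let $x_{a, r}$ have coordinate $g_p$ at $(X, X', p)$ if $(a, r) \in X$, and $1$ otherwise. Let $y_{\eta, r}$ have coordinate $h_p$ if $(\eta, r) \in X'$, and $1$ otherwise. Let $Q$ be the group generated by all these involutions.

The group $Q$ is locally finite. Indeed, take finitely many of its generators. In a given coordinate they generate a group of order at most $2$, unless both $g_p$ and $h_p$ occur. In that case $p$ is bounded by one of the finitely many relevant values $\eta (a)$. So Fact \ref{lf-fact}(2) applies.

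Let $D$ be the direct sum of one copy of $D_p$ for each pair $(s, p)$ with $s \in 2^{<\omega}$ and $p$ prime. Denote the generators of that copy by $g_{s, p}$ and $h_{s, p}$. Put $L := Q \times D$.

\begin{defin}
  A \emph{clause} is a tuple $\tau = (J, \seq{p_s : s \in J}, \psi, \cS)$, where:
  \begin{enumerate}
  \item $J$ is a nonempty set of binary strings of one common finite length.
  \item Each $p_s$ is a prime.
  \item $\psi$ is a first-order formula in the vocabulary $\{\in, Z\}$, with free variables among $\seq{v_s : s \in J}$.
  \item $\cS$ is a set of subsets of $J$.
  \end{enumerate}
  The clause is \emph{$n$-wide} if $J$ is not the union of at most $n$ members of $\cS$. Let $I$ be the countable set of all clauses, and put $\zeta_\tau := \prod_{s \in J} g_{s, p_s} h_{s, p_s}$.
\end{defin}

\begin{defin}
  Let $\gA$ be a structure and let $\tau$ be a clause as above. Below, each $r_s \in 2^\omega$ is required to extend $s$.
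  \begin{enumerate}
  \item A \emph{left instance} of $\tau$ in $\gA$ is a sequence $\seq{(a_s, r_s) : s \in J}$ in $A \times 2^\omega$ such that $\gA \models \psi (\bar{a})$. Its \emph{label set} is $\{x_{a_s, r_s} g_{s, p_s} \mid s \in J\}$.
  \item A \emph{right instance} of $\tau$ in $\gA$ is a sequence $\seq{(\eta_s, r_s) : s \in J}$ in $Y \times 2^\omega$ such that
    $$\{s \in J \mid \eta_s (a_s) < p_s\} \in \cS \quad \text{whenever } \gA \models \psi (\bar{a}).$$
    Its \emph{label set} is $\{y_{\eta_s, r_s} h_{s, p_s} \mid s \in J\}$.
  \end{enumerate}
  Let $\cP (\gA)$ be the set of programs $(\sigma, \seq{\Lambda_n : n < \omega})$ such that, for every $n$, the clause $\sigma (n)$ is $n$-wide and $\Lambda_n$ is the label set of a left or right instance of $\sigma (n)$ in $\gA$.
\end{defin}

\begin{lem}
  $\cP (\gA)$ is safe.
\end{lem}
\begin{proof}
  Take $k$ programs with branch $\sigma$, and let $n \ge k^2$. Their sets $\Lambda_n$ come from $k$ instances of $\tau := \sigma (n)$. Each pair consisting of a left instance and a right instance gives a set $\{s \mid \eta_s (a_s) < p_s\}$ in $\cS$. Since $\tau$ is $n$-wide, some $s \in J$ lies in none of these sets. Let $X$ and $X'$ be the sets of $s$th entries of the left and of the right instances respectively. Then $(X, X', p_s)$ is admissible.

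  Consider two homomorphisms from $L$ to $D_{p_s}$: the coordinate $(X, X', p_s)$ of $Q$, and the coordinate $(s, p_s)$ of $D$. They agree on every label with index $s$. They are both trivial on every label with index $s' \neq s$, because no element of $2^\omega$ extends both $s$ and $s'$. So they agree on the subgroup generated by all the labels. They disagree on $\zeta_\tau$, which the first sends to $1$ and the second to $g_{p_s} h_{p_s}$.
\end{proof}

Let $H (\gA)$ be the group given by Lemma \ref{program-lem} for $\cP (\gA)$. It has cardinality at most $|A|^{\aleph_0}$. We mark it by the elements $\iota_\nu (g_{s, p})$ and $\iota_\nu (h_{s, p})$. These are indexed by a countable set that does not depend on $\gA$, and we enumerate that set once and for all.

We now extract an elementary embedding from an amalgam. We regard a structure $\gB$ as an elementary substructure of any of its ultrapowers $\gB^*$, and extend each $\eta \in Y$ to $\gB^*$ by its definition. Call $b \in \gB^*$ \emph{limited} if $\eta (b)$ is a standard natural number for every $\eta \in Y$. The limited elements are closed under all unary functions definable with parameters in $(A, \in)$.

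\begin{lem}\label{embedding-lem}
  If the marked groups $H (\gA)$ and $H (\gB)$ are compatible, then there is an elementary embedding of $\gA$ into an ultrapower of $\gB$ all of whose values are limited.
\end{lem}
\begin{proof}
  Regard $H (\gA)$ and $H (\gB)$ as subgroups of a locally finite group $U$, with their marks identified. Write $\iota_\nu$ and $\iota_\nu'$ for the embeddings of $L$ into $H (\gA)$ and $H (\gB)$. They agree on $D$. Let $o_\nu (a, \eta, r)$ be the order of $\iota_\nu (x_{a, r}) \iota_\nu' (y_{\eta, r})$ in $U$.

  Say that $\nu \in I^{<\omega}$, of length $n$, is \emph{open} if there are an $n$-wide clause $\tau$, a left instance $\seq{(a_s, r_s) : s \in J}$ of $\tau$ in $\gA$, and a right instance $\seq{(\eta_s, r_s) : s \in J}$ of $\tau$ in $\gB$ with the same $r_s$, such that for each $s \in J$ the prime $p_s$ does not divide $o_\nu (a_s, \eta_s, r_s)$.

  \underline{Claim 1}: Some $\nu$ is not open.

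  \underline{Proof of Claim 1}: Otherwise we can build $\sigma \in I^\omega$ so that, for each $n$, the clause $\sigma (n)$ and two of its instances witness that $\sigma \rest n$ is open. The left instances give a program $P \in \cP (\gA)$ and the right instances give a program $P' \in \cP (\gB)$. Let $K$ be the subgroup of $U$ generated by $F_P \cup F_{P'}$. We show by induction that $\iota_{\sigma \rest n} (\zeta_{\sigma (n)}) \in K$ for all $n$. By Lemma \ref{program-lem}(1) these elements are distinct, which contradicts the finiteness of $K$.

  Assume that this holds below $n$, and let $\nu := \sigma \rest n$. Fix an index $s$ of the clause $\sigma (n)$ and write
  $$x := \iota_\nu (x_{a_s, r_s}), \quad y := \iota_\nu' (y_{\eta_s, r_s}), \quad g := \iota_\nu (g_{s, p_s}), \quad h := \iota_\nu (h_{s, p_s}).$$
  All the $\zeta_\tau$ lie in $D$, so Lemma \ref{program-lem}(2) applies in both groups and gives $xg, yh \in K$. The elements $g$ and $h$ commute with $x$ in $H (\gA)$, and with $y$ in $H (\gB)$. So if $o$ is the order of $xy$, then $K$ contains $(xg \cdot yh)^o = (gh)^o$. As $p_s$ does not divide $o$, it contains $gh$. Taking the product over all $s$ completes the induction. $\dagger_{\text{Claim 1}}$

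  Fix $\nu$ that is not open, and let $n$ be its length. Since $2^\omega$ is uncountable, for each $(a, \eta) \in A \times Y$ there is a prime $p (a, \eta)$ such that, for infinitely many $r$, $p (a, \eta)$ does not divide $o_\nu (a, \eta, r)$.

  \underline{Claim 2}: Let $E \subseteq A \times Y$ be finite and nonempty, and let $\Delta$ be a finite part of the elementary diagram of $\gA$. There are maps $j_\ell : A \to A$, $\ell < n$, such that each $j_\ell$ makes $\Delta$ true in $\gB$, and for each $(a, \eta) \in E$ there is $\ell < n$ with $\eta (j_\ell (a)) < p (a, \eta)$.

  \underline{Proof of Claim 2}: Enlarge $E$ so that every parameter of $\Delta$ occurs as a first coordinate. For each $(a, \eta) \in E$, choose an $r$ such that $p (a, \eta)$ does not divide $o_\nu (a, \eta, r)$, using distinct $r$ for distinct pairs. Cut these sequences at a length that separates them, and let $J$ be the resulting set of strings. We can then write $E = \{(a_s, \eta_s) \mid s \in J\}$, with the chosen $r_s$ extending $s$.

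  Let $p_s := p (a_s, \eta_s)$. Let $\psi$ express $\Delta$, with $v_s$ in place of $a_s$, together with $v_s = v_{s'}$ whenever $a_s = a_{s'}$. Let
  $$\cS := \big\{ \{s \in J \mid \eta_s (b_s) < p_s\} \ \big| \ \gB \models \psi (\bar{b}) \big\}.$$
  For the resulting clause, $\seq{(a_s, r_s) : s \in J}$ is a left instance in $\gA$, and $\seq{(\eta_s, r_s) : s \in J}$ is a right instance in $\gB$. Since $\nu$ is not open, the clause is not $n$-wide. As $J \neq \emptyset$, we have $n \ge 1$, and there are tuples $\bar{b}^0, \ldots, \bar{b}^{n - 1}$ satisfying $\psi$ in $\gB$ whose associated members of $\cS$ cover $J$. Put $j_\ell (a_s) := b_s^\ell$, and define $j_\ell$ arbitrarily elsewhere. $\dagger_{\text{Claim 2}}$

  Take an ultrafilter on the directed set of pairs $(E, \Delta)$ that contains every cone, and let $\gB^*$ be the corresponding ultrapower. By \L o\'{s}'s theorem, the maps of Claim 2 induce elementary embeddings $j_\ell : \gA \to \gB^*$, $\ell < n$. For each $(a, \eta)$ there is $\ell < n$ such that $\eta (j_\ell (a))$ is standard.

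  It follows that for each $a$, some $j_\ell (a)$ is limited. Otherwise we could pick $\eta_\ell \in Y$ with $\eta_\ell (j_\ell (a))$ nonstandard, and $\eta := \max_{\ell < n} \eta_\ell$ would give a contradiction. Finally, one $\ell$ works for all $a$. Otherwise we could pick $a_\ell$ with $j_\ell (a_\ell)$ not limited. The tuple $a := \seq{a_\ell : \ell < n}$ is an element of $A$, and projections are definable, so no $j_\ell (a)$ would be limited.
\end{proof}

The last step is a familiar argument with countably complete ultrafilters, as in the theory of complete embeddings \cite[\S 6.4]{ck}. We use the classical fact that if a set $X$ carries a nonprincipal countably complete ultrafilter, then there is a measurable cardinal that is at most $|X|$ \cite[\S 4.2]{ck}.

\begin{thm}\label{incompatible-thm}
  Let $\chi$ be an uncountable cardinal with no measurable cardinal below it. There are $2^{2^{<\chi}}$ pairwise incompatible marked groups, each of cardinality at most $(2^{<\chi})^{\aleph_0}$.
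\end{thm}
\begin{proof}
  There are $2^{2^{<\chi}}$ structures. Let $\gA = (A, \in, Z)$ and $\gB = (A, \in, Z')$, and assume that $H (\gA)$ and $H (\gB)$ are compatible. We show that $Z = Z'$. Let $j : \gA \to \gB^*$ be given by Lemma \ref{embedding-lem}.

  First, if $\alpha < \chi$, $b$ is limited, and $\gB^* \models b \in \alpha$, then $b$ is a standard ordinal. Indeed, every function $\alpha \to \omega$ belongs to $A$ and takes a standard value at $b$. So the ultrafilter $\{x \subseteq \alpha \mid \gB^* \models b \in x\}$ is countably complete, hence principal.

  Next, $j (\alpha) = \alpha$ for all $\alpha < \chi$. This holds for $\alpha \le \omega$ by definability. Let $\alpha$ be a least counterexample. If $j (\alpha) < \alpha$, then $j (\alpha)$ is a standard $\beta < \alpha$, so $j (\alpha) = j (\beta)$, which is impossible. Suppose that $\alpha < j (\alpha)$. Then $\{x \subseteq \alpha \mid \gB^* \models \alpha \in j (x)\}$ is a nonprincipal ultrafilter on $\alpha$. For any $F : \alpha \to \omega$, the element $j (F)$ is limited, so $j (F) (\alpha)$ is a standard number $k$, and $F^{-1} \{k\}$ belongs to the ultrafilter. Thus the ultrafilter is countably complete, a contradiction.

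  Finally, let $x \subseteq \alpha < \chi$. Then $j (x)$ is a subset of $\alpha$ in $\gB^*$ with the same standard elements as $x$. If $j (x) \neq x$, the least element of their symmetric difference is definable from $j (x)$ with parameter $x$. It is therefore limited, hence standard, which is impossible. So $j (x) = x$, and $x \in Z$ if and only if $x \in Z'$.
\end{proof}

\section{The main theorem}

We now compare the number of incompatible marked groups with the bound in Theorem \ref{counting-thm}.

\begin{thm}\label{main-thm}
  Let $\theta$ be an infinite cardinal with no measurable cardinal below it. If $\theta < \lambda < 2^\theta$, then there is no universal locally finite group of cardinality $\lambda$.
\end{thm}
\begin{proof}
  We may assume that $\theta$ is least with $\lambda < 2^\theta$. By Corollary \ref{continuum-cor}, we may also assume that $\theta$ is uncountable. We claim that there are at least $2^\theta$ pairwise incompatible marked groups of cardinality at most $\lambda$. There are three cases.
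  \begin{itemize}
  \item $\theta \le 2^\kappa$ for some infinite $\kappa < \theta$. Theorem \ref{incompatible-thm} with $\chi = \kappa^+$ gives $2^{2^\kappa} \ge 2^\theta$ groups of cardinality at most $2^\kappa$. By minimality of $\theta$, $2^\kappa \le \lambda$.
  \item $\theta$ is a strong limit of uncountable cofinality. Then $(2^{<\theta})^{\aleph_0} = \theta$, and we use Theorem \ref{incompatible-thm} with $\chi = \theta$.
  \item $\theta$ is a strong limit of countable cofinality. Let $\seq{\kappa_n : n < \omega}$ be an increasing sequence of infinite cardinals cofinal in $\theta$. For each $n$, Theorem \ref{incompatible-thm} gives at least $2^{\kappa_n}$ pairwise incompatible marked groups of cardinality at most $2^{\kappa_n}$. Select one for each $n$ and form their direct sum, marked by all their marks in a fixed order. Different selections give incompatible marked groups of cardinality at most $\theta$, and there are at least $\prod_{n} 2^{\kappa_n} = 2^\theta$ selections.
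  \end{itemize}

  Suppose that $U$ is a universal locally finite group of cardinality $\lambda$. For each $(H, \bar{h})$ in our family, choose an embedding of $G (H, \bar{h})$ into $U$. Since $\lambda < 2^\theta$, Theorem \ref{counting-thm} shows that two members of the family have their marks sent to the same sequence. These two members are then compatible, a contradiction.
\end{proof}

\begin{cor}\label{main-cor}
  Let $\lambda$ be an uncountable cardinal that is not a strong limit and has no measurable cardinal below it. Then there is no universal locally finite group of cardinality $\lambda$.
\end{cor}
\begin{proof}
  Pick an infinite $\theta < \lambda$ with $\lambda \le 2^\theta$. If $\lambda = 2^\theta$, then $\lambda = \lambda^{\aleph_0}$ and Fact \ref{gs-fact} applies. Otherwise use Theorem \ref{main-thm}.
\end{proof}

Theorem \ref{counting-thm} holds in every uncountable cardinal. Measurable cardinals enter only through Theorem \ref{incompatible-thm}, and above them our argument leaves the following unanswered.

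\begin{question}
  Does Corollary \ref{main-cor} hold for every uncountable cardinal that is not a strong limit?
\end{question}

\end{document}
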